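\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\E}{\boldsymbol{E}}
\newcommand{\Prob}{\boldsymbol{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Fh}{\widehat{F}}
\newcommand{\T}{\mathcal{T}}

\begin{document}
\title{Minimum Age of Information in Non-preemptive\\ Queueing Systems with Poisson Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a single non-preemptive server that forwards status packets to a monitor. Packets arrive as a Poisson process and service times are general. We determine the smallest achievable Age of Information (AoI) in two settings. In the first, the server may idle deliberately, and we find a policy that is optimal among all causal policies, for average AoI and more generally for concave age penalties with a transmission cost. This policy uses one waiting place. It decides only at arrivals and service completions, where it either sends the newest packet at once or discards it. Its threshold curve is the fixed point of an explicit contraction. In the second setting the server may not idle deliberately, and we prove that the M/G/1/2$^*$ system has the stochastically smallest AoI for every service time distribution. This settles a conjecture of Kesidis, Konstantopoulos and Zazanis that larger buffers cannot help. We also give scalar bounds on the minimum average AoI and evaluate them for exponential service.
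\end{abstract}

\section{Introduction}

A monitor that follows a remote process through status packets can only act on the newest packet it has received. Age of Information (AoI) \cite{kaul2012,survey} measures how old that packet is. In many applications, such as event-triggered sensing or the relaying of updates produced upstream, the transmitter does not choose when packets are generated and cannot abort a transmission. It can still choose which packets to send and when to send them. This paper finds the best such choices.

Packets are generated by a Poisson process with rate $\lambda$ and can be stored without limit. One server transmits them non-preemptively. The $k^{th}$ transmission starts at time $s_k$, carries a packet generated at time $r_k\le s_k$, and ends at time $e_k=s_k+S_k$. The service times $S_k$ are i.i.d. copies of a positive random variable $S$ with mean $m<\infty$. They are independent of the arrivals and are not known in advance. At time $0$ the monitor holds a packet generated at time $0$, so the AoI at time $t$ is
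\[
\Delta(t)=t-\max\big(\{0\}\cup\{r_k:e_k\le t\}\big).
\]
Let $N(T)$ be the number of starts in $[0,T]$. Given an increasing penalty function $f$ and a cost $c\ge0$ per transmission, a policy $\pi$ is evaluated through the long-run behavior of
\begin{equation}
C_T(\pi)=\frac1T\,\E\Big[\int_0^Tf(\Delta(t))\,dt+cN(T)\Big].\label{eq:cost}
\end{equation}
Average AoI is the case $f(\Delta)=\Delta$ and $c=0$.

Several policies for this model are well known. M/G/1/1 drops every packet that finds the server busy. M/G/1/2$^*$ has one waiting place, in which each arrival replaces the stored packet \cite{costa2016}. Following \cite{kkz}, for $n\ge2$ we write $\mathcal B_n$ for the First Come First Serve (FCFS) system with $n$ places that blocks arrivals when full. We write $\mathcal P_n$ for the non-preemptive Last Come First Serve (LCFS) system with $n$ places that pushes out the oldest waiting packet. Thus $\mathcal P_2$ is M/G/1/2$^*$.

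Two questions about this model have, to our knowledge, remained open. The first is which policy is optimal when the server may idle on purpose. The answer is known when packets can be generated at will \cite{sun2017}, but with Poisson arrivals and general service times only particular waiting schemes have been optimized \cite{zou2020}. The second is whether more than one waiting place can reduce the AoI. Kesidis et al \cite{kkz} conjectured that it cannot, in the sense of stochastic order. We answer both questions, with the following results.
\begin{enumerate}
\item For every concave increasing penalty, we give a policy that is optimal among all causal non-preemptive policies, together with its cost (Theorem \ref{thm:main}). For average AoI, the policy sends the newest packet at an arrival or a completion exactly when $\Delta\ge\theta+H(g)$, where $g$ is the age of that packet. The minimum average AoI is $m+1/\lambda+\theta$. The constant $\theta$ and the function $H$ are determined by Lemma \ref{lem:fixed}.
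\item We bound $\theta$ from both sides by roots of explicit scalar equations (Theorem \ref{thm:bounds}). We also show that holding a packet at an idle server and sending it later is harmful: it raises the average AoI at least in proportion to the holding time (Theorem \ref{thm:hold}).
\item We prove that M/G/1/2$^*$ has stochastically smaller AoI than every policy that does not idle deliberately, including all $\mathcal P_n$ and $\mathcal B_n$ with $n\ge2$ (Theorem \ref{thm:prompt}). Once idling is allowed, M/G/1/2$^*$ is never optimal (Corollary \ref{cor:never}).
\end{enumerate}
Section \ref{sec:related} reviews earlier work. Section \ref{sec:idle} treats policies that may idle, and Section \ref{sec:prompt} treats those that may not. Section \ref{sec:num} gives numerical values, and Section \ref{sec:conc} closes with open directions.

\section{Related Work}\label{sec:related}

Kaul et al \cite{kaul2012,kaul2012b} computed the average AoI of FCFS and LCFS queues. Costa et al \cite{costa2016} analyzed the M/M/1/1, M/M/1/2 and M/M/1/2$^*$ systems. Inoue et al \cite{inoue2019} obtained AoI distributions for general service times, including non-preemptive LCFS with and without discarding. Kesidis et al \cite{kkz} derived the distributions for $\mathcal B_2$ and $\mathcal P_2$ and stated the conjecture on larger buffers. In \cite{kkz3} they compared the means of $\mathcal P_2$ and $\mathcal P_3$ for deterministic and exponential service. Bedewy et al \cite{bedewy2019} proved that serving the newest packet first is optimal among non-preemptive work-conserving policies. That comparison keeps the buffer size fixed, so it does not decide whether stale packets should be kept. Xu and Gautam \cite{xu2019} proved that M/G/1/2$^*$ has no larger mean peak age than LCFS. They describe LCFS through a virtual one-packet buffer that holds the newest arrival, and we use this state description below.

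Deliberate idling was studied by Yates \cite{yates2015} and Sun et al \cite{sun2017} for a source that generates packets at will. Sun and Cyr \cite{suncyr} expressed the optimal rule in that model as a threshold on the expected penalty at the next delivery. For random arrivals, Zou et al \cite{zou2020} added waiting periods to M/G/1/1 and M/G/1/2$^*$ and optimized their lengths. Exact optima with random arrivals were found by Jiang et al \cite{jiang2018} for one-slot transmissions and by Saurav and Vaze \cite{saurav2021} for instantaneous transmissions. A separate line of work allows preemption. It includes the minimum peak age of Champati et al \cite{champati2020}, the threshold rules in \cite{liyana2026,moltafet2026}, and the optimality equations of Li et al \cite{li2026}, whose controller acts only at arrival epochs when arrivals are random.

Our problem combines random arrivals, storage and random service times. Packets age in the buffer while the server is busy, so the decision depends on both the age at the monitor and the age of the stored packet. Moreover, a transmission may start at any instant. We use the standard martingale method for verifying an average-cost optimality equation. The new steps are an explicit solution of that equation up to one function of one variable, and a monotonicity property of this function which shows that only arrivals and completions matter.

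\section{Policies that May Idle}\label{sec:idle}

We first fix the class of policies. Let $\mathcal F^k_t$ be the filtration generated by the arrivals up to time $t$, by $S_1,\dots,S_{k-1}$, and by an independent random seed. A policy chooses $\mathcal F^k$-stopping times $s_k\ge e_{k-1}$, where $e_0=0$ and $s_k=\infty$ is allowed. It also chooses packets $r_k$ that are measurable with respect to $\mathcal F_k:=\mathcal F^k_{s_k}$. Given $\mathcal F_k$, on $\{s_k<\infty\}$, the service time $S_k$ and the arrivals after $s_k$ are independent and have their original distributions. Throughout, $\xi$ is an exponential random variable with rate $\lambda$ that is independent of $S$, and
\[
\rho=\lambda m,\qquad \psi=\E[e^{-\lambda S}]=\Prob(\xi\ge S),\qquad \tau=m+\psi/\lambda .
\]

Suppose we keep the start times of a policy but let each transmission carry the newest packet generated so far, even if that packet was sent before. This can only decrease $\Delta(t)$. For lower bounds it is therefore enough to consider such \emph{newest-first} policies. Let $g(t)$ be the age of the newest packet generated by time $t$, and let $g_k=g(s_k)$. Let
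\[
x(t)=t-\max\big(\{0\}\cup\{r_k:s_k\le t\}\big)
\]
be the age of the newest packet whose transmission has \emph{started}, with $x(t)=t$ for $t<0$. Then $g(t)\le x(t)$ for $t\ge0$ and $x(s_k)=g_k$. Also, $x(t)=\Delta(t)$ whenever the server is free.

For $v>0$, let $j(v)$ be the first $k$ with $r_k\ge v$, and let $D(v)=s_{j(v)}-v$, with $D(v)=\infty$ if there is no such $k$. The next lemma separates the last service time from the rest of the age. For particular stationary systems, this factor appears in the transforms of \cite{inoue2019,kkz}.

\begin{lem}\label{lem:decomp}
Let $S$ be independent of the system. For $v>0$ and $y\ge0$,
\begin{equation}
\Prob(\Delta(v+y)>y)=\Prob(D(v)+S>y).\label{eq:delay}
\end{equation}
For every $t\ge0$, $\Delta(t)$ has the same distribution as $S+x(t-S)$.
\end{lem}
\begin{IEEEproof}
Transmissions end in the order in which they start. Hence $\Delta(v+y)>y$ if and only if $D(v)+S_{j(v)}>y$. Since $\{j(v)=k\}\in\mathcal F_k$, the variable $S_{j(v)}$ is distributed as $S$ and is independent of $D(v)$ on $\{D(v)<\infty\}$. This proves (\ref{eq:delay}).

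For every real $z$, we have $D(v)>z$ if and only if $x(v+z)>z$, both being true when $z<0$. For $0\le y<t$, take $v=t-y$ and $z=y-S$. Then (\ref{eq:delay}) gives $\Prob(\Delta(t)>y)=\Prob(S+x(t-S)>y)$. For $y\ge t$ both sides are zero.
\end{IEEEproof}

We also need to control boundary terms. Write $N=N(T)$, let $M_T=\max_{k\le N}S_k$ (zero if $N=0$), and let $\Gamma_T=\sup_{0\le t\le T}g(t)$.

\begin{lem}\label{lem:boundary}
For every policy, $\E[N]=O(T)$, $\E[M_T]=o(T)$ and $\E[\Gamma_T^2]=o(T)$. If $\E[S^2]<\infty$, then $\E[M_T^2]=o(T)$.
\end{lem}
\begin{IEEEproof}
Since $s_k\ge S_1+\dots+S_{k-1}$, the elementary renewal theorem gives $\E[N]=O(T)$. Since $\{k\le N\}\in\mathcal F_k$, for $p\in\{1,2\}$ and any $L$ we have
\[
\E[M_T^p]\le L^p+\E[N]\,\E[S^p\ind\{S>L\}].
\]
Divide by $T$, let $T\to\infty$, and then let $L\to\infty$. The variable $\Gamma_T$ is at most the longest inter-arrival interval that begins in $[0,T]$, so the same argument applies to it.
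\end{IEEEproof}

\subsection{Exact Analysis for Concave Age Penalties}\label{sub:concave}

For the rest of Section \ref{sec:idle} we assume that $\E[S^2]<\infty$ and that $f$ is continuous, concave and strictly increasing with $f(0)=0$. Examples are $\Delta$, $\log(1+\Delta)$ and $1-e^{-\Delta}$. Define
\[
F(x)=\E[f(x+S)],\qquad \Fh(x)=\E[F(x+\xi)].
\]
Both functions are concave and strictly increasing. They grow at most linearly and have the same limit $F(\infty)\le\infty$. Moreover, $\Fh'=\lambda(\Fh-F)>0$. We assume that
\begin{equation}
c<\int_0^\infty\big(F(\infty)-F(x)\big)\,dx,\label{eq:c}
\end{equation}
which holds automatically if $c=0$ or if $f$ is unbounded.

Lemma \ref{lem:decomp} lets us replace (\ref{eq:cost}) by
\[
J_T=\E\Big[\int_0^TF(x(t))\,dt+cN(T)\Big].
\]
Indeed, it gives $TC_T=\E\big[\int_{-S}^{T-S}f(S+x(u))\,du+cN(T)\big]$, and the range $u<0$ contributes at most $\E[Sf(S)]<\infty$. Next, $f(S+x)\le f(S)+F(x)$ by subadditivity of $f$. So for each $\varepsilon\in(0,1)$ there is an $L$ with $\E[f(S+x)\ind\{S\le L\}]\ge(1-\varepsilon)F(x)-\varepsilon$ for all $x\ge0$. Therefore, for $T\ge L$,
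\begin{equation}
(1-\varepsilon)J_{T-L}-\varepsilon T\le TC_T\le J_T+\E[Sf(S)].\label{eq:transfer}
\end{equation}

We now construct the values of discarding and of sending a packet. For a trial threshold $\theta\ge0$, put $\beta=\Fh(\theta)$ and
\begin{equation}
R_\theta(x)=\begin{cases}\Fh(x)-\beta, & x\ge\theta,\\[1mm] -\lambda\int_x^\theta\big(\beta-F(y)\big)\,dy, & x<\theta.\end{cases}\label{eq:R}
\end{equation}
Here $R_\theta(x)/\lambda$ is the expected integral of $F-\beta$ if the server starts from age $x$ and waits for the first arrival after the age has reached $\theta$. We have $R_\theta(\theta)=0$ and
\begin{equation}
R_\theta'(x)=\lambda\big(\Fh(\max\{x,\theta\})-F(x)\big).\label{eq:Rprime}
\end{equation}
Thus $R_\theta$ is increasing and Lipschitz, and $R_\theta-\Fh$ is nondecreasing. The value $H(g)$ of sending a packet of age $g$ will be a fixed point of the operator
\begin{align}
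(\T_\theta H)(g)={}&\lambda c+\lambda\E\Big[\int_0^S\big(F(g+t)-\beta\big)\,dt\Big]\nonumber\\
&+\E\big[\min\{H(\xi),R_\theta(g+S)\}\ind\{\xi<S\}\big]+\E\big[R_\theta(g+S)\ind\{\xi\ge S\}\big].\label{eq:T}
\end{align}
In this formula $\xi$ stands for the time from the last arrival to the end of the service. We use the norm $\|H\|=\E[|H(\xi)|\ind\{\xi<S\}]$, which is the $L^1$ norm of a measure with total mass $1-\psi$.

\begin{lem}\label{lem:fixed}
For each $\theta\ge0$, the operator $\T_\theta$ is a contraction with modulus $1-\psi$ and has a unique fixed point $H_\theta$ of finite norm. The function $H_\theta$ is Lipschitz, and $H_\theta-\Fh$ is strictly increasing. The map $\theta\mapsto H_\theta(0)$ is continuous and strictly decreasing. It has exactly one zero, and this zero is positive.
\end{lem}
\begin{IEEEproof}
Let $\|H\|<\infty$. The function $\T_\theta H$ is Lipschitz, because $R_\theta$ is Lipschitz and $0\le F(g+S)-F(g)\le F(S)-F(0)$. In particular it has finite norm. From (\ref{eq:T}),
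\begin{equation}
\sup_g|\T_\theta H(g)-\T_\theta\tilde H(g)|\le\|H-\tilde H\|.\label{eq:sup}
\end{equation}
Hence $\T_\theta$ is a contraction with modulus $1-\psi$. By the Banach fixed point theorem and (\ref{eq:sup}), it has a unique fixed point, and its iterates converge uniformly to that point. The operator also preserves pointwise order. Consequently,
\begin{equation}
\T_\theta H\ge H\quad\text{implies}\quad H_\theta\ge\T_\theta H.\label{eq:order}
\end{equation}

We have $\Fh(g)=\lambda\E[\int_0^\xi F(g+t)\,dt]$. Splitting this integral at $S$ and using the memoryless property gives
\[
\Fh(g)=\lambda\E\Big[\int_0^{\min\{S,\xi\}}F(g+t)\,dt\Big]+\E\big[\Fh(g+S)\ind\{\xi\ge S\}\big].
\]
Subtracting this from (\ref{eq:T}), we obtain
\begin{align}
\T_\theta H(g)-\Fh(g)={}&\lambda c-\rho\beta+\lambda\E\Big[\int_{\min\{S,\xi\}}^SF(g+t)\,dt\Big]\nonumber\\
&+\E\big[\min\{H(\xi),R_\theta(g+S)\}\ind\{\xi<S\}\big]+\E\big[(R_\theta-\Fh)(g+S)\ind\{\xi\ge S\}\big].\label{eq:diff}
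\end{align}
The first expectation is strictly increasing in $g$, and the other two are nondecreasing. So $\T_\theta H-\Fh$ is strictly increasing for every $H$, and in particular so is $H_\theta-\Fh$.

Now let $\theta<\tilde\theta$ and $\delta=\Fh(\tilde\theta)-\Fh(\theta)$. From (\ref{eq:R}), $\partial_\theta R_\theta(x)=-\Fh'(\theta)(1+\lambda(\theta-x)^+)$. It follows that, for every $H$,
\[
\rho\delta\le\T_\theta H-\T_{\tilde\theta}H\le(\rho+1+\lambda\tilde\theta)\delta .
\]
The left inequality and (\ref{eq:order}) give $H_\theta\ge H_{\tilde\theta}+\rho\delta$. The right inequality and (\ref{eq:sup}) give $\sup_g|H_\theta(g)-H_{\tilde\theta}(g)|\le(\rho+1+\lambda\tilde\theta)\delta/\psi$. This proves continuity and strict monotonicity.

For $\theta=0$ we have $\beta=\Fh(0)$ and $R_0=\Fh-\beta$. Taking $H=R_0$ and $g=0$ in (\ref{eq:diff}) gives
\[
\T_0R_0(0)=\lambda c+\lambda\E\Big[\int_0^S\big((1-e^{-\lambda t})F(t)+e^{-\lambda t}\Fh(t)-\beta\big)\,dt\Big].
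\]
The integrand is positive for $t>0$, since $\beta=\int_0^t\lambda e^{-\lambda u}F(u)\,du+e^{-\lambda t}\Fh(t)$ and $F$ is strictly increasing. Thus $\T_0R_0-R_0$ is positive at $0$. It is also increasing, so it is positive everywhere. By (\ref{eq:order}), $H_0(0)>0$.

Finally, bounding the minimum in (\ref{eq:T}) by its second argument gives
\[
H_\theta(0)\le\lambda c-\lambda\int_0^\theta\big(\beta-F(y)\big)\,dy+\lambda\E\big[S(F(S)-\beta)^+\big]+\E\big[(\Fh(S)-\beta)^+\big].
\]
As $\theta\to\infty$ we have $\beta\uparrow F(\infty)$. The two expectations tend to zero by dominated convergence, and the integral increases to the right side of (\ref{eq:c}). So $H_\theta(0)<0$ for large $\theta$.
\end{IEEEproof}

From now on, $\theta$ denotes the zero found in Lemma \ref{lem:fixed}, and we write $\beta=\Fh(\theta)$, $H=H_\theta$ and $R=R_\theta$. Then $H(0)=0$ and $H(y)\ge\Fh(y)-\Fh(0)\ge0$. Since $\theta>0$, comparison with (\ref{eq:R}) gives
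\begin{equation}
H(y)>R(y)\qquad\text{for all }y\ge0.\label{eq:resend}
\end{equation}

We define the policy $\pi^*$ as follows. Its decision epochs are the service completions and the arrivals that find the server free. At a decision epoch it sends the newest packet if
\begin{equation}
\Fh(\Delta)\ge\beta+H(g),\label{eq:rule}
\end{equation}
and otherwise discards it. It starts no transmission at any other time. Condition (\ref{eq:rule}) is equivalent to $R(\Delta)\ge H(g)$. By (\ref{eq:resend}), the policy never sends a packet twice, and it needs only one waiting place.

To prove optimality, define for $0\le g\le x$
\begin{gather*}
U(x,g)=\min\{R(x),H(g)\},\qquad Y(x,g)=H(g)-R(x),\\
d(x,g)=\big(-\lambda Y(x,g)+H'(g)-\Fh'(x)\big)\ind\{Y(x,g)<0\}.
\end{gather*}
Here $H'$ is a bounded version of the derivative with $H'\ge\Fh'$, which exists by Lemma \ref{lem:fixed}. Concavity gives $\Fh'(g)\ge\Fh'(x)$, so $d\ge0$.

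\begin{lem}\label{lem:drift}
Let $0\le g\le x$. If $Y(x,g)\ge0$, then $Y(x+t,g+t)>0$ for all $t>0$. Moreover, for almost every $t\ge0$, at the point $(\bar x,\bar g)=(x+t,g+t)$,
\begin{equation}
\frac{d}{dt}U(\bar x,\bar g)+\lambda\big(U(\bar x,0)-U(\bar x,\bar g)\big)+\lambda\big(F(\bar x)-\beta\big)=d(\bar x,\bar g).\label{eq:drift}
\end{equation}
\end{lem}
\begin{IEEEproof}
While $\bar x<\theta$ we have $R(\bar x)<0\le H(\bar g)$, so $Y>0$. At $\bar x=\theta$ we have $Y=H(\bar g)\ge0$. Once $\bar x\ge\theta$,
\[
Y(\bar x,\bar g)=(H-\Fh)(g+t)+\big(\Fh(g+t)-\Fh(x+t)\big)+\beta .
\]
The first term is strictly increasing in $t$, and the second is nondecreasing by concavity. This proves the first claim. It also shows that $Y$ vanishes for at most one $t$.

Where $Y>0$, we have $U(\bar x,\bar g)=R(\bar x)$ and $U(\bar x,0)-U(\bar x,\bar g)=-R(\bar x)^+$. By (\ref{eq:Rprime}), the left side of (\ref{eq:drift}) equals $\lambda\big(\Fh(\max\{\bar x,\theta\})-\beta-R(\bar x)^+\big)=0$.

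Where $Y<0$, we have $\bar x>\theta$, $U(\bar x,\bar g)=H(\bar g)$ and $U(\bar x,0)=0$. In this case $\lambda(F(\bar x)-\beta)=\lambda R(\bar x)-\Fh'(\bar x)$, and (\ref{eq:drift}) follows.
\end{IEEEproof}

\begin{thm}\label{thm:main}
Every policy $\pi$ satisfies $\liminf_{T\to\infty}C_T(\pi)\ge\beta$, and $\lim_{T\to\infty}C_T(\pi^*)=\beta$.
\end{thm}
\begin{IEEEproof}
Consider a newest-first policy. Let $x_k$ be the value of $x$ just before the $k^{th}$ start, and let $\ell_k=Y(x_k,g_k)^+$. We show that
\begin{equation}
\lambda(J_T-\beta T)=\E\Big[\int_0^Td(x(t),g(t))\ind\{\text{server free at }t\}\,dt\Big]+\E\Big[\sum_{k\le N}\ell_k\Big]+o(T).\label{eq:account}
\end{equation}
To do so, we follow $U(x(t),g(t))$ through the free periods and the services. When a start coincides with an arrival or a completion, we regard the start as coming second.

On $\{e_{k-1}\le T\}$, the $k^{th}$ free period runs from $e_{k-1}$ to $\min\{s_k,T\}$. During it, $x$ and $g$ grow at unit rate and each arrival resets $g$ to zero. The endpoints are $\mathcal F^k$-stopping times, and all states are bounded by $T$. By the Poisson compensation formula and (\ref{eq:drift}), the increment of $U$ over this period plus $\lambda\int(F(x(t))-\beta)\,dt$ has the same expectation as $\int d(x(t),g(t))\,dt$.

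Now consider the $k^{th}$ service, on $\{s_k\le T\}\in\mathcal F_k$. During it $x(t)=g_k+t-s_k$. Looking backward from $e_k$, the time to the last arrival within the service is distributed as $\xi$ on $\{\xi<S_k\}$. If there is no such arrival, the state at completion is $(g_k+S_k,g_k+S_k)$, where $U=R(g_k+S_k)$ by (\ref{eq:resend}). Hence
\[
\E\Big[\lambda c+\lambda\int_{s_k}^{e_k}\big(F(x(t))-\beta\big)\,dt+U\big(g_k+S_k,g(e_k)\big)\,\Big|\,\mathcal F_k\Big]=\T_\theta H(g_k)=U(x_k,g_k)+\ell_k,
\]
because $\T_\theta H=H$ and $H(g_k)=U(x_k,g_k)+\ell_k$.

Add these identities over $k$, which is allowed because $\E[N]<\infty$ and $\E[S^2]<\infty$. The values of $U$ telescope. Put $T'=\max\{T,e_N\}$, and let $U_{T'}$ be the value of $U$ at the end of the last period. We find that
\[
\lambda\E\Big[\int_0^{T'}\big(F(x(t))-\beta\big)\,dt+cN\Big]+\E[U_{T'}]-U(0,0)
\]
equals the sum of the two expectations in (\ref{eq:account}).

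It remains to bound the boundary terms. We have $R(0)\le U_{T'}\le H(\Gamma_T+M_T)$ and $T'-T\le M_T$. Also $x(t)\le\Gamma_T+M_T$ on $[T,T')$. Since $F$ and $H$ grow at most linearly, the term $\E[U_{T'}]$ and the expected integral over $[T,T')$ are $O(\E[(1+\Gamma_T+M_T)^2])$. This is $o(T)$ by Lemma \ref{lem:boundary}, which proves (\ref{eq:account}).

Both expectations in (\ref{eq:account}) are nonnegative, so $J_T\ge\beta T-o(T)$. The left inequality in (\ref{eq:transfer}), with $\varepsilon\downarrow0$, gives the lower bound for every policy.

Under $\pi^*$, a transmission starts only when $Y\le0$, so $\ell_k=0$. At time $0$, and at each decision epoch where nothing is sent, we have $Y>0$. By Lemma \ref{lem:drift}, $Y$ stays positive until the next arrival, which is again a decision epoch. So $d=0$ throughout the free periods, and $J_T=\beta T+o(T)$. The right inequality in (\ref{eq:transfer}) completes the proof.
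\end{IEEEproof}

Theorem \ref{thm:main} shows that unlimited storage and freedom to start at any instant give no advantage over a send-or-discard rule with one waiting place. A packet that has just arrived is sent when $\Delta\ge\theta$. A packet that has waited in the buffer must pass a higher threshold, which increases with its age. By Lemma \ref{lem:fixed}, the rule can be computed by iterating (\ref{eq:T}) and bisecting on $\theta$.

\subsection{Exact Analysis and Bounds for Average Age}\label{sub:linear}

In this subsection and the next we take $f(\Delta)=\Delta$. Then $F(x)=x+m$, $\Fh(x)=x+m+1/\lambda$, and $R(x)=x-\theta-\frac\lambda2((\theta-x)^+)^2$.

\begin{cor}\label{cor:linear}
The minimum cost is $\beta=m+1/\lambda+\theta$, and $\pi^*$ sends at a decision epoch if and only if $\Delta\ge\theta+H(g)$. We have $H(0)=0$ and
\begin{gather}
H'(g)=\rho+\lambda\E[(\theta-g-S)^+]+\E\Big[e^{-\lambda\min\{S,\;H^{-1}((g+S-\theta)^+)\}}\Big],\label{eq:ode}\\
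\theta^2+\frac{2\theta}\lambda=2c+\E\big[((S-\theta)^+)^2\big]-\frac2\lambda\E\big[(S-\theta-H(\xi))^+\big].\label{eq:theta}
\end{gather}
\end{cor}
\begin{IEEEproof}
The first two claims restate Theorem \ref{thm:main} and (\ref{eq:rule}). Given $S$, the last two terms of (\ref{eq:T}) have derivative
\[
R'(g+S)\,\Prob\big(\xi\ge S\text{ or }H(\xi)>R(g+S)\mid S\big),
\]
which yields (\ref{eq:ode}). Since $H(\xi)\ge\xi$, the inequality $H(\xi)<R(S)$ forces $\xi<S$. So $\T_\theta H(0)=0$ reads
\[
\lambda c+\tfrac\lambda2\E[S^2]-\rho\theta-m+\E[R(S)]-\E[(S-\theta-H(\xi))^+]=0 .
\]
Substituting $R$ and multiplying by $2/\lambda$ gives (\ref{eq:theta}).
\end{IEEEproof}

Replacing $H$ in (\ref{eq:theta}) by a linear function gives scalar equations. For $1<a\le\infty$, define
\[
\varphi_a(u)=u^2+\frac{2u}\lambda-2c-\E\big[((S-u)^+)^2\big]+\frac2\lambda\E\big[(S-u-a\xi)^+\big],
\]
where the last term is zero for $a=\infty$.

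\begin{thm}\label{thm:bounds}
Each $\varphi_a$ has a unique positive zero $\theta_a$, and $\theta\le\theta_\infty$. If $\bar\theta\ge\theta$ and $a_1\ge1+\rho+\lambda\E[(\bar\theta-S)^+]$, then
\[
\theta_{\rho+\psi}\le\theta\le\theta_{a_1}.
\]
\end{thm}
\begin{IEEEproof}
Note that $\rho+\psi>1$, because $e^{-\lambda S}>1-\lambda S$. We have $\varphi_a'(u)\ge2u$, so $\varphi_a$ is strictly increasing and unbounded. Since $\Prob(a\xi<y)\le\lambda y/a$, the last term of $\varphi_a$ is at most $\E[S^2]/a$. Thus $\varphi_a(0)<0$, and the zero exists and is unique.

By (\ref{eq:ode}), $(\rho+\psi)g\le H(g)\le a_1g$. Equation (\ref{eq:theta}) then gives $\varphi_\infty(\theta)\le\varphi_{a_1}(\theta)\le0\le\varphi_{\rho+\psi}(\theta)$, which proves the bounds.
\end{IEEEproof}

Two known results appear as limits of (\ref{eq:theta}). When $c=0$ and $\lambda\to\infty$, its last term vanishes and the equation becomes $\theta^2=\E[((S-\theta)^+)^2]$. This is the generate-at-will threshold of \cite{yates2015,sun2017}. Formally setting $S=0$ gives $\theta=\sqrt{\lambda^{-2}+2c}-1/\lambda$, the threshold of \cite{saurav2021}.

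\subsection{Discussion on Holding Packets}

The policy $\pi^*$ often leaves the server idle, but it never holds a packet at an idle server in order to send it later. We now measure the loss from doing so. Let $w_k=\min\{g_k,s_k-e_{k-1}\}$ be the time from the latest arrival or completion to the $k^{th}$ start.

\begin{thm}\label{thm:hold}
Let $f(\Delta)=\Delta$ and $\kappa=\rho+\psi-1>0$. Every policy satisfies
\[
\liminf_{T\to\infty}C_T(\pi)\ge\beta+\frac\kappa\lambda\liminf_{T\to\infty}\frac1T\E\Big[\sum_{k\le N(T)}w_k\Big].
\]
\end{thm}
\begin{IEEEproof}
We may assume that the policy is newest-first. During $(s_k-w_k,s_k)$ the server is free and there is no arrival. By Lemma \ref{lem:drift}, this interval consists of an initial part where $Y<0$, followed by a part of length $w\ge0$ where $Y\ge0$. On the initial part, $d\ge H'-1\ge\kappa$ by (\ref{eq:ode}).

If $x\ge\theta$ throughout the second part, then $Y$ grows there at rate at least $\kappa$, so $\ell_k\ge\kappa w$. Otherwise $x_k<\theta+w$, so $R(x_k)\le w$. In that case $H(g_k)\ge(1+\kappa)w$ because $g_k\ge w$, and again $\ell_k\ge\kappa w$.

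The $k^{th}$ start and the interval before it therefore contribute at least $\kappa w_k$ to (\ref{eq:account}). The result follows from (\ref{eq:transfer}).
\end{IEEEproof}

Thus a policy that spends a positive fraction of time running a timer before it serves, as in the waiting schemes of \cite{zou2020}, cannot be optimal. Such timers can still improve on not waiting at all. The best way to wait, however, is to discard the packet and wait for a new one.

\section{Policies without Deliberate Idling}\label{sec:prompt}

We call a policy \emph{prompt} if, for every arrival, a transmission starts at the first instant at or after that arrival when the server is free. A prompt policy may send any stored packet, and it may make further transmissions at other times. The systems $\mathcal P_n$ and $\mathcal B_n$ with $n\ge2$ are prompt, because an arrival during a service leaves at least one packet waiting at its end. FCFS and non-preemptive LCFS with infinite buffers are also prompt. M/G/1/2$^*$ is the prompt newest-first policy that makes no further transmissions.

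\subsection{Exact Analysis for the Age Distribution}

In this subsection we only assume that $m<\infty$. For $z\ge0$, define
\begin{equation}
K_z(g)=\int_{-g}^\infty\Prob(S>u+z)\Big(1-e^{-\lambda(z+\min\{u,0\})^+}\Big)\,du.\label{eq:K}
\end{equation}
This function is nondecreasing in $g$. It is at most $m$, since the integrand vanishes for $u\le-z$. Let
\[
\bar K_z=\E\big[K_z(\xi\ind\{\xi<S\})\big],\qquad p(z)=e^{-\lambda z}+\bar K_z/\tau ,
\]
and put $p(z)=1$ for $z<0$.

\begin{thm}\label{thm:prompt}
For every prompt policy and every $y\ge0$,
\[
\liminf_{T\to\infty}\frac1T\int_0^T\Prob(\Delta(t)>y)\,dt\ge\E[p(y-S)].
\]
For M/G/1/2$^*$ the limit exists and equality holds.
\end{thm}
\begin{IEEEproof}
We may assume that the policy is newest-first, since this leaves the start times unchanged. Fix $z\ge0$. For $v>0$, let $\alpha(v)$ be the first arrival time at or after $v$. By promptness, $v+D(v)$ is the first instant at or after $\alpha(v)$ when the server is free. Hence $D(v)>z$ if and only if either $\alpha(v)>v+z$, or $v$ belongs to one of the disjoint sets
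\[
A_k=\{v>0:\ s_k<\alpha(v)\le v+z<e_k\}.
\]
The two cases exclude each other, and the first has probability $e^{-\lambda z}$.

Write $v=s_k+u$. Up to a null set, $v\in A_k$ means that $u>-g_k$, that $S_k>u+z$, and that a packet arrives between $s_k+u^+$ and $s_k+u+z$. Given $\mathcal F_k$, the last two events are independent. So the Lebesgue measure $|A_k|$ satisfies $\E[|A_k|\mid\mathcal F_k]=K_z(g_k)$.

For $k<N$, the set $A_k$ lies in $(0,T]$. The part of $A_N$ beyond $T$ has measure at most $M_T$. The sets with $k>N$ lie in $(T-z,\infty)$. By Lemma \ref{lem:boundary},
\begin{equation}
\int_0^T\Prob(D(v)>z)\,dv=Te^{-\lambda z}+\E\Big[\sum_{k\le N}K_z(g_k)\Big]+o(T).\label{eq:void}
\end{equation}

We now bound the number of terms in this sum and the size of each term. If a packet arrives during the $k^{th}$ service, then $s_{k+1}=e_k$, and $g_{k+1}$ is distributed as $\xi$ on $\{\xi<S_k\}$. Otherwise $g_{k+1}\ge0$, and $s_{k+1}$ is no later than the next arrival. Therefore
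\begin{equation}
\E[K_z(g_{k+1})\mid\mathcal F_k]\ge\bar K_z,\qquad\E[s_{k+1}-s_k\mid\mathcal F_k]\le\tau,\qquad\E[s_1]\le1/\lambda.\label{eq:three}
\end{equation}
All three are equalities for M/G/1/2$^*$.

Shifting the index of the sum in (\ref{eq:void}) by one changes the sum by at most $m$. Since $\{k\le N\}\in\mathcal F_k$, its expectation is at least $\bar K_z\E[N]-m$. Similarly,
\begin{equation}
T\le\E[s_{N+1}]\le1/\lambda+\tau\E[N].\label{eq:rate}
\end{equation}
It follows that $\liminf_T\frac1T\int_0^T\Prob(D(v)>z)\,dv\ge p(z)$.

For M/G/1/2$^*$ the second inequality in (\ref{eq:rate}) is an equality, and $s_{N+1}\le\max\{\alpha(T),T+M_T\}$. Thus $\E[N]=T/\tau+o(T)$, and by the equalities in (\ref{eq:three}) the time average converges to $p(z)$.

For $z<0$ we have $\Prob(D(v)>z)=1=p(z)$. Finally, take $z=y-S$ and use (\ref{eq:delay}). Fatou's lemma gives the inequality for every prompt policy, and dominated convergence gives the equality for M/G/1/2$^*$.
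\end{IEEEproof}

The proof explains why serving stale packets cannot help. Each service adds a nonnegative amount $K_z(g_k)$ to (\ref{eq:void}). Among prompt policies, M/G/1/2$^*$ minimizes both the rate of services and the expected amount per service.

\subsection{Discussion of the Buffer Size}

For finite $n$, the systems $\mathcal P_n$ and $\mathcal B_n$ are regenerative, so the time averages in Theorem \ref{thm:prompt} converge to their stationary distributions. We obtain the following.

\begin{cor}\label{cor:kkz}
For every $\lambda>0$, every service time distribution with finite mean and every $n\ge2$, the stationary AoI of $\mathcal P_2$ is stochastically no larger than that of $\mathcal P_n$ and that of $\mathcal B_n$.
\end{cor}

Kesidis et al \cite{kkz} conjectured that the ages for $n\ge3$ are stochastically larger than those for $n\le2$, so that the best system has at most two places. Corollary \ref{cor:kkz} proves this in the form that one small system, $\mathcal P_2$, dominates all the larger ones. It also holds if the age is measured from the most recently delivered packet, as in \cite{kkz}. That convention can only increase the age, and it changes nothing for $\mathcal P_2$.

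The comparison does not hold for each small system separately. For example, let $S\equiv1$. The preemptive one-place system has average AoI $e^\lambda/\lambda$ \cite{kkz3}, whereas (\ref{eq:delay}) bounds the average of $\Delta$ in $\mathcal P_n$ by $2+1/\lambda$.

Although M/G/1/2$^*$ is the best prompt policy, it is never the best policy.

\begin{cor}\label{cor:never}
Under the assumptions of Subsection \ref{sub:concave}, the M/G/1/2$^*$ policy satisfies $\liminf_TC_T>\beta$.
\end{cor}
\begin{IEEEproof}
By (\ref{eq:resend}) and continuity of $H$,
\[
\eta=\E\big[\min\{(H(\xi)-R(S))^+,1\}\ind\{\xi<S\}\big]>0 .
\]
Given $\mathcal F_k$, we have $g_{k+1}=0$ with probability $\psi$. In that case the next completion finds $x=S_{k+1}$, and any packet waiting then is sent. Hence $\E[\min\{\ell_{k+2},1\}\mid\mathcal F_k]\ge\psi\eta$, which gives $\E[\sum_{k\le N}\ell_k]\ge\psi\eta\E[N]-2$. The claim follows from (\ref{eq:rate}), (\ref{eq:account}) and (\ref{eq:transfer}).
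\end{IEEEproof}

The gap can be large. For average AoI, (\ref{eq:theta}) gives $\beta\le m+1/\lambda+\sqrt{\E[S^2]}$. The average AoI of M/G/1/2$^*$ is at least the average elapsed service time, which is $\E[S^2]/(2\tau)$. The ratio of the two ages is therefore unbounded as $\E[S^2]$ grows, for any fixed $\lambda$ and $m$.

\section{Numerical Study}\label{sec:num}

We evaluate Theorem \ref{thm:bounds} for average AoI when $S$ is exponential with mean $1$. In this case $\psi=1/(1+\lambda)$, and $\varphi_a(u)=0$ becomes
\[
u+\frac{\lambda u^2}2=\lambda e^{-u}\Big(1-\frac1{\lambda+a}\Big).
\]
Since $\varphi_\infty(1)>0$, we can take $\bar\theta=1$ and $a_1=1+1.4\lambda$. Table \ref{tab:exp} lists the resulting bounds on $\beta$, rounded outward. It also lists the exact average AoI of M/M/1/1 and M/M/1/2$^*$ from the formulas of \cite{costa2016}.

\begin{table}[h]
\centering
\caption{Average AoI for Exponential Service with Mean One}\label{tab:exp}
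\begin{tabular}{c|cc|cc}
$\lambda$ & lower bound on $\beta$ & upper bound on $\beta$ & M/M/1/1 & M/M/1/2$^*$\\\hline
1 & 2.356 & 2.397 & 2.500 & 2.417\\
2 & 2.061 & 2.084 & 2.167 & 2.198\\
4 & 1.961 & 1.972 & 2.050 & 2.134
\end{tabular}
\end{table}

In each row the two bounds differ by less than two percent, and the upper bound is below the age of both classical systems. Of those two systems, M/M/1/2$^*$ is better at $\lambda=1$ and M/M/1/1 is better at $\lambda=2$ and $\lambda=4$. The optimal policy improves on both by deciding for each packet whether it is worth sending.

\section{Concluding Remarks and Future Work}\label{sec:conc}

We determined the best non-preemptive policy for a status update system with Poisson arrivals and general service times, in two settings. When the server may idle, a send-or-discard rule with one waiting place minimizes every concave increasing age penalty plus a transmission cost. Its threshold curve is given by a contraction, although in general not in closed form. When the server may not idle, M/G/1/2$^*$ minimizes the AoI in stochastic order, so additional waiting places do not help.

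Some cases lie outside our analysis. Lemma \ref{lem:drift} uses concavity to rule out holding a packet, so Theorem \ref{thm:main} does not cover convex or deadline penalties. Both main proofs use the memoryless property of the arrivals. It would be interesting to find the arrival processes for which the results remain true, and to determine the optimal policy when storage is combined with preemption or transmission errors.

\end{document}
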